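# A direct proof of derived geometric Satake for the triple product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devalapurkar proved, under an "optimality" hypothesis, that the relative Satake category of $\mathrm{PGL}_2^3/\mathrm{PGL}_2$ is the category of perfect complexes on the sheared stack of $2\times2\times2$ cubes, compatibly with Hecke operators. We give a short unconditional proof. The Ext algebra is determined by one stalk, Schur's lemma, and the self-intersection of the diagonal in $\mathbb P^1\times\mathbb P^1$. The proof uses no regular centralizers or Kostant slices. It does not assume the derived Satake equivalence, which for $\mathrm{PGL}_2$ comes out as a by-product.

## 1. Introduction

### 1.1. The theorem

Let $G=\mathrm{PGL}_2$ over $\mathbb C$ and $\mathrm{Gr}=G((t))/G[[t]]$. Sheaves, representations and algebras have coefficients in $\mathbb Q$. For stable categories, "generated" means generated under shifts, cones and direct summands.

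Put $L=\mathrm{SL}_2^3$. Let $V_n$ be the irreducible representation of $\mathrm{SL}_2$ of highest weight $n$. For $\mathbf n=(n_1,n_2,n_3)$, put $V_{\mathbf n}=V_{n_1}\boxtimes V_{n_2}\boxtimes V_{n_3}$ and $|\mathbf n|=n_1+n_2+n_3$.

**The constructible side.** Let $\mathcal H$ be the spherical Hecke $\infty$-category of bounded constructible $G[[t]]$-equivariant complexes on $\mathrm{Gr}$. It is generated by the IC sheaves. The Hecke category of $G^3$ is $\mathcal H^{\otimes3}$, and it acts on $G^3[[t]]$-equivariant sheaves on $G^3((t))/G((t))$. Let $\delta$ be the constant sheaf on $G^3[[t]]/G[[t]]$, extended by zero. The category
$$\mathcal C=\mathrm{Shv}^{c,\mathrm{Sat}}_{G^3[[t]]}\big(G^3((t))/G((t));\mathbb Q\big)$$
is the one generated by the objects $U*\delta$, where $U\in\operatorname{Rep}L$ acts through geometric Satake.

**The spectral side.** Let $B=\operatorname{Sym}(V_{111})$ be the coordinate ring of the space $\mathrm{std}^{\otimes3}$ of cubes. In the standard basis $e_1,e_2$ of $V_1$, its eight variables are as follows: $a=e_1^{\otimes3}$ and $c=e_2^{\otimes3}$; the tensor $b_i$ has $e_2$ only in position $i$; the tensor $d_i$ has $e_1$ only in position $i$. Put
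$$M_1=\begin{pmatrix}a&b_2\\ b_3&d_1\end{pmatrix},\qquad N_1=\begin{pmatrix}b_1&d_3\\ d_2&c\end{pmatrix},$$
and define $M_i,N_i$ by permuting the indices cyclically. Bhargava's quadratic forms [Bh] are
$$q_i=-\det(M_iX+N_iY)=\alpha_iX^2+\beta_iXY+\gamma_iY^2 .$$
Identify $\mathfrak{sl}_2^*$ with the space of binary quadratic forms, with coordinate ring $S=\mathbb Q[\alpha,\beta,\gamma]$. We obtain an equivariant map
$$\mu=(q_1,q_2,q_3):\mathrm{std}^{\otimes3}\to(\mathfrak{sl}_2^*)^3 .$$

As in [D1], the notation $\mathrm{Perf}^{\mathrm{sh}}$ in the theorem means equivariant perfect dg modules for the following cohomological degrees, with zero differentials:

- $a,b_i,c,d_i$ have degrees $4,2,-2,0$;
- $\alpha,\beta,\gamma$ have degrees $4,2,0$;
- the matrix entries $g_{11},g_{12},g_{21},g_{22}$ of $\mathrm{SL}_2$ have degrees $0,-2,2,0$.

**Theorem.** *There are a monoidal equivalence*
$$\Psi:\mathcal H\simeq\mathrm{Perf}^{\mathrm{sh}}\big(\mathfrak{sl}_2^*(2-2\rho)/\mathrm{SL}_2(-2\rho)\big),\qquad \mathrm{IC}_U\mapsto U\otimes\mathcal O,$$
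*and an equivalence*
$$\Phi:\mathcal C\simeq\mathrm{Perf}^{\mathrm{sh}}\big(\mathrm{std}^{\otimes3}(4,\vec2,-2,\vec0)/\mathrm{SL}_2(-2\rho)^{3}\big),\qquad \delta\mapsto\mathcal O,$$
*of module $\infty$-categories over $\mathcal H^{\otimes3}$. On the right, an object $K$ acts by tensoring with $\mu^*\Psi^{\otimes3}(K)$.*

The functor $\Psi$ is the derived Satake equivalence. As in Bezrukavnikov–Finkelberg [BF], it is defined on Ext groups of IC sheaves and extended by purity. On these Ext groups it agrees with theirs up to a dilation of $\mathfrak{sl}_2^*$, because $S$ has no other equivariant graded automorphisms. A dilation is exactly the freedom in identifying $\mathfrak{sl}_2^*$ with quadratic forms.

### 1.2. Earlier work

The theorem is a case of the local conjecture of Ben-Zvi, Sakellaridis and Venkatesh [BZSV, Conjecture 7.5.1]. Devalapurkar [D1] proved it assuming that the action of $G^3[[t]]$ is "optimal". His proof applies the general criterion [D2, Theorem 3.6.4] and uses the derived Satake equivalence. Verifying the criterion requires:

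- the description of $H^G_*(\Omega G)$ by regular centralizers [BFM];
- Cayley's theorem on the invariants of a cube;
- a Kostant section for cubes, and its stabilizer group scheme;
- the classification of orbits of cubes, followed by a Hartogs argument.

Braverman, Finkelberg and Nakajima had computed the underlying Ext algebra in their work on Coulomb branches [BFN, §5(iii)]. Braverman, Finkelberg and Travkin [BFT] treated $(\mathrm{SO}_{N-1}\times\mathrm{SO}_N)/\mathrm{SO}_{N-1}$ with complex coefficients. For $N=4$ this is isogenous to our case. Their proof uses Kostant slices and Ginzburg's description of Ext groups by equivariant cohomology. More recently, Ginzburg [G] described the Ext algebra for any connected reductive subgroup in terms of regular centralizers. That description still has to be identified with $B$.

### 1.3. What is new

The equivalence is Devalapurkar's. What is new is the proof, in particular the direct arguments for Propositions 3 and 4. It uses none of the results in §1.2.

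One stalk gives the Ext algebra as a graded representation. Schur's lemma in degree two then produces a homomorphism from $B$. An Euler class shows that it is injective, and a count of monomials shows that it is surjective. Naturality forces the Hecke action. The same stalk gives purity, and hence formality.

The proof needs no optimality hypothesis. It gives Hecke equivariance with all higher coherences. In particular it gives the commutative square $\Phi(K*\delta)\simeq\mu^*\Psi^{\otimes3}(K)$ displayed in [D1].

Several tools are borrowed. The Ext algebra formalism is that of [ABG]. Degree-one classes attached to a smooth divisor are used in [BFGT, BFT]. The covariants of a cube are classical and go back to Le Paige; see [E]. That purity implies formality is Deligne's principle, which we use in the form of [CH].

### 1.4. Results used

We use the following general theorems.

**(S)** *Geometric Satake* [MV]. There is a monoidal equivalence $U\mapsto\mathrm{IC}_U$ from $\operatorname{Rep}\mathrm{SL}_2$ to the perverse sheaves in $\mathcal H$. It sends $V_n$ to the IC sheaf $\mathrm{IC}_n$ of the $n$-dimensional $G[[t]]$-orbit closure.

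**(H1)** Mixed Hodge modules have an $\infty$-categorical formalism of six operations on complex algebraic stacks. On constructible objects, passing to the underlying sheaf commutes with the operations [Sa, T].

**(H2)** On rational mixed Hodge structures, the forgetful functor to vector spaces is isomorphic, as a symmetric monoidal functor, to the associated graded $\bigoplus_w\mathrm{gr}_w$ of the weight filtration [CH, §4].

We also use the standard formalism of enriched $\infty$-categories [GH, RZ]. Hodge theory enters only in §5, and Tate twists can be ignored until then.

Until §6 we use the simpler gradings in which **the generators of $B$ have degree 1 and those of $S$ have degree 2**.

## 2. One stalk

The points of $\mathrm{Gr}$ are the vertices of the Bruhat–Tits tree, with base vertex $o$. The neighbours of a vertex form a $\mathbb P^1$. The orbit closures are
$$Z_n=\{x:\operatorname{dist}(o,x)\in\{n,n-2,\dots\}\}.$$
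The Iwahori orbits pave $Z_n$ by affine spaces, one of each dimension $0,\dots,n$. Put $K_n=\mathbb Q_{Z_n}$ and $K_{-1}=0$.

Consider the stacks
$$\mathcal X_r=G((t))\backslash\mathrm{Gr}^r=G[[t]]\backslash\mathrm{Gr}^{r-1},$$
where the second description moves the first point to $o$. Objects of $\mathcal H$ are sheaves on $\mathcal X_2$. Objects of $\mathcal C$ are sheaves on $\mathcal X_3=G^3[[t]]\backslash G^3((t))/G((t))$. As usual, each sheaf is supported on a projective variety, on which $G[[t]]$ acts through a finite-dimensional quotient.

Writing $\int_y$ for the proper pushforward that forgets $y$, convolution is
$$(K*K')(x,z)=\int_yK(x,y)\otimes K'(y,z).$$
The first of the three commuting actions on $\mathcal C$ is
$$(K*_1\mathcal F)(x_1,x_2,x_3)=\int_yK(x_1,y)\otimes\mathcal F(y,x_2,x_3),$$
and $*_2,*_3$ are similar. Finally $\delta=i_*\mathbb Q$, where $i:\mathrm{pt}/G[[t]]\to\mathcal X_3$ is the closed locus $x_1=x_2=x_3$.

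The first lemma is well known.

**Lemma 1.** *There is an exact triangle $K_{n+1}\to K_n*K_1\to K_{n-1}(-1)[-2]$. Moreover $\mathrm{IC}_n=K_n[n]$.*

*Proof.* We have $K_n*K_1=\pi_*\mathbb Q$ for the projection
$$\pi:\{(y,z):y\in Z_n,\ \operatorname{dist}(y,z)=1\}\to Z_{n+1},\qquad (y,z)\mapsto z.$$
Over $Z_{n-1}$ this is the $\mathbb P^1$-bundle of all neighbours of $z$. Elsewhere its fibres are points. So the cohomology sheaves of $\pi_*\mathbb Q$ are $K_{n+1}$ in degree $0$ and $K_{n-1}(-1)$ in degree $2$. This gives the triangle.

The second assertion is clear for $n=0,1$. If it holds up to $n$, then (S) gives
$$K_n*K_1[n+1]=\mathrm{IC}_{n+1}\oplus K_{n-1}[n-1].$$
Comparing cohomology sheaves shows that $\mathrm{IC}_{n+1}=K_{n+1}[n+1]$. ∎

Put $K_{\mathbf n}=K_{n_1}\boxtimes K_{n_2}\boxtimes K_{n_3}$ and
$$P_{\mathbf n}=V_{\mathbf n}*\delta=(K_{\mathbf n}*\delta)[\,|\mathbf n|\,].$$
Let $C=R\Gamma_G(\mathrm{pt},\mathbb Q)$. Its cohomology is a polynomial ring on a Chern class of degree $4$.

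**Lemma 2.** *The complex $\operatorname{RHom}(K_{\mathbf n}*\delta,\delta)$ vanishes unless $n_1\equiv n_2\equiv n_3\pmod 2$. In that case, put $m=\min_i n_i$. The complex then has a finite filtration with graded pieces $C(j)[2j]$, one for each $0\le j\le m$. Consequently*
$$\sum_\ell\dim\operatorname{Ext}^\ell(P_{\mathbf n},\delta)\,z^\ell=\sum_{j=0}^{m}\ \sum_{k\ge0}z^{|\mathbf n|-2j+4k}.\tag{1}$$

*Proof.* By adjunction, the complex is $\operatorname{RHom}(i^*(K_{\mathbf n}*\delta),\mathbb Q)$, computed on $\mathrm{pt}/G[[t]]$. By proper base change,
$$i^*(K_{\mathbf n}*\delta)=R\Gamma(Z_{n_1}\cap Z_{n_2}\cap Z_{n_3},\mathbb Q)$$
as an equivariant complex. The intersection is empty if the parities differ, and is $Z_m$ otherwise. The cohomology of $Z_m$ is $\mathbb Q(-j)$ in degree $2j$, for $0\le j\le m$. These cohomology sheaves are constant on $\mathrm{pt}/G[[t]]$, because the group is connected. Truncation now gives the filtration. All its pieces have cohomology in even degrees, so dimensions add and (1) follows. ∎

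## 3. The Ext algebra

For a graded $L$-algebra $R$, let $\mathsf F(R)$ be the graded category of equivariant free right modules $U\otimes R$. Its objects are the $U\in\operatorname{Rep}L$. Its morphisms $U\to W$ of degree $\ell$ form the space $\operatorname{Hom}_L(U,W\otimes R^\ell)$ of equivariant matrices with entries in $R^\ell$. Define $\mathsf F(S)$ in the same way, with $\mathrm{SL}_2$ in place of $L$.

Put
$$A=\bigoplus_{\mathbf n}V_{\mathbf n}\otimes\operatorname{Ext}^*(P_{\mathbf n},\delta),\qquad\text{so that}\qquad\operatorname{Hom}_L(U,A)=\operatorname{Ext}^*(U*\delta,\delta).$$
This is a graded associative $L$-algebra. The product of $f:U*\delta\to\delta$ and $f':W*\delta\to\delta$ is $f\circ(\mathrm{id}_U*f')$. Since $W^*$ is dual to $W$, adjunction gives
$$\operatorname{Ext}^*(U*\delta,W*\delta)=\operatorname{Hom}_L(U,W\otimes A).$$
Under this identification, composition is matrix multiplication, and convolution with a representation is tensor product with its identity matrix. Thus the objects $U*\delta$ and their Ext groups form the category $\mathsf F(A)$.

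**Proposition 3.** *There is an isomorphism of graded $L$-algebras $\phi:B\to A$.*

*Proof.* **Construction.** Formula (1) gives
$$A^0=\mathbb Q,\qquad A^1=V_{111},\qquad A^2=V_{222}\oplus V_{200}\oplus V_{020}\oplus V_{002}.$$
On the other hand,
$$\Lambda^2V_{111}=V_{220}\oplus V_{202}\oplus V_{022}\oplus V_{000}.$$
By Schur's lemma, the commutator map $\Lambda^2A^1\to A^2$ is zero. So an identification $B^1=A^1$ extends to a homomorphism $\phi:B\to A$.

**Injectivity.** Put $x_1=o$. Then $P_{011}$ is the constant sheaf on $Z_1\times Z_1=\mathbb P^1\times\mathbb P^1$, shifted by $2$. The object $P_{100}$ is the constant sheaf on its diagonal, shifted by $1$. The Gysin and restriction maps are therefore two classes of degree one:
$$P_{100}\to P_{011}[1]\to P_{100}[2].$$
Their composite is the equivariant Euler class $\epsilon$ of the normal bundle $T\mathbb P^1$. Under
$$\operatorname{Ext}^*(P_{100},P_{100})=H_G^*(\mathbb P^1)=H^*_{\mathbb G_m}(\mathrm{pt}),$$
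this class is a root of $G$. In particular, $\epsilon$ is not nilpotent.

Since $\phi$ is bijective in degree one, $\epsilon$ is the image of an equivariant matrix $V_{100}\to V_{100}\otimes B^2$. Now $\operatorname{End}V_{100}=V_{000}\oplus V_{200}$, while $B^2$ contains $V_{200}$ once and does not contain $V_{000}$. So this matrix is a scalar multiple of
$$Q=\begin{pmatrix}\beta_1&2\gamma_1\\-2\alpha_1&-\beta_1\end{pmatrix}.$$
We have $Q^2=\Delta\cdot\mathrm{id}$, where $\Delta=\beta_1^2-4\alpha_1\gamma_1$. Hence $\phi(\Delta)$ is not nilpotent.

The complex cubes with $\Delta\ne0$ form a single $\mathrm{GL}_2^3$-orbit. Indeed, using the first factor we can arrange $\det(M_1X+N_1Y)=XY$. Then $M_1$ and $N_1$ have rank one and their sum is invertible. The other two factors therefore carry them to $\operatorname{diag}(1,0)$ and $\operatorname{diag}(0,1)$.

The ideal $\ker\phi$ is homogeneous and $L$-stable, hence $\mathrm{GL}_2^3$-stable. If it were nonzero, its zero set would miss this dense orbit. By the Nullstellensatz it would contain a power of $\Delta$, which we have excluded. So $\phi$ is injective.

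**Surjectivity.** The upper unipotent subgroup of the $i$-th factor of $L$ acts by $N_i\mapsto N_i+sM_i$. The following elements of $B$ are highest weight vectors.

| Element | Weight | Degree |
|---|---|---|
| $a$ | $(1,1,1)$ | $1$ |
| $\alpha_1,\ \alpha_2,\ \alpha_3$ | $(2,0,0),\ (0,2,0),\ (0,0,2)$ | $2$ |
| $g=a\beta_1-2b_1\alpha_1$ | $(1,1,1)$ | $3$ |
| $\Delta$ | $(0,0,0)$ | $4$ |

Only $g$ needs a check. The last two unipotent subgroups fix each of $a,b_1,\alpha_1,\beta_1$. The first fixes $a,\alpha_1$ and sends $b_1\mapsto b_1+sa$ and $\beta_1\mapsto\beta_1+2s\alpha_1$, so it fixes $g$.

The elements $a,g,\Delta$ are algebraically independent, since at $b_1=b_2=b_3=0$ they become
$$a,\qquad -a^2c,\qquad a^2c^2+4ad_1d_2d_3 .$$
Fix $\mathbf n$ with entries of equal parity and minimum $m$. The monomials
$$a^j\,g^{m-j}\,\Delta^k\prod_{i=1}^3\alpha_i^{(n_i-m)/2}\qquad(0\le j\le m,\ k\ge0)\tag{2}$$
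are then linearly independent highest weight vectors of weight $\mathbf n$. Their degrees are $|\mathbf n|-2j+4k$, which are exactly the exponents in (1). So every irreducible representation occurs in $B^\ell$ at least as often as in $A^\ell$. The injection $\phi$ is therefore an isomorphism. ∎

The proof also shows that the monomials (2) span all highest weight vectors of $B$. From now on we identify $A$ with $B$.

## 4. The Hecke action

Tensor product of matrices makes $\mathsf F(S)$ a monoidal category. For a matrix $\eta$ over $S$, let $\eta(q_i)$ be the matrix over $B$ obtained by substituting $\alpha_i,\beta_i,\gamma_i$ for $\alpha,\beta,\gamma$.

**Proposition 4.** *The sheaves $\mathrm{IC}_U$ and their Ext groups form a graded monoidal category isomorphic to $\mathsf F(S)$. Its three actions on $\mathsf F(B)$ are given on morphisms by*
$$\eta*_if=\eta(q_i)\otimes f.\tag{3}$$

*Proof.* **The Ext groups.** The functor $K\mapsto K*_1\delta$ is pushforward along the closed embedding $(x,y)\mapsto(x,y,y)$. So it is fully faithful, and
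$$\operatorname{Ext}^*(\mathrm{IC}_U,\mathrm{IC}_{U'})=\operatorname{Hom}_{\mathrm{SL}_2}\big(U,\ U'\otimes B^{1\times\mathrm{SL}_2\times\mathrm{SL}_2}\big).$$
By (2), the highest weight vectors of this invariant ring are spanned by the $\alpha_1^r\Delta^k$. The ring therefore equals its $\mathrm{SL}_2$-stable subring $\mathbb Q[\alpha_1,\beta_1,\gamma_1]$. This subring is a copy of $S$, because every complex binary quadratic form occurs as $q_1$: take $M_1,N_1$ diagonal.

We have identified the graded category of the $\mathrm{IC}_U$ with $\mathsf F(S)$, in such a way that $\eta*_1\mathrm{id}_\delta=\eta(q_1)$. All its morphisms have even degree.

**The first action.** We already know that $\mathrm{id}_U*_1f=\mathrm{id}_U\otimes f$. To prove (3) for $i=1$, it remains to show, for $\eta:U\to U'$ and irreducible $W\in\operatorname{Rep}L$, that the matrix
$$D_W=\eta*_1\mathrm{id}_{W*\delta}-\eta(q_1)\otimes\mathrm{id}_W$$
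is zero. This holds for every $W$ on which the first factor of $L$ acts trivially, because the three actions commute.

Both terms of $D_W$ are natural in $W\in\mathsf F(B)$. For the first this is functoriality of convolution, and for the second it is commutativity of $B$. Thus every morphism $\theta:W\to W'$ in $\mathsf F(B)$ satisfies
$$(\mathrm{id}_{U'}\otimes\theta)\,D_W=D_{W'}\,(\mathrm{id}_U\otimes\theta).$$
The universal cube is itself a morphism $V_{100}\to V_{011}$: a $4\times2$ matrix whose entries are, up to sign, the eight variables. It is injective over the fraction field of $B$, and so are its tensor powers. The representation $W=V_{\mathbf n}$ is a summand of $V_{100}^{\otimes n_1}\otimes V_{0n_2n_3}$. So there is an injective matrix
$$\theta:W\to W'=V_{011}^{\otimes n_1}\otimes V_{0n_2n_3}.$$
Since $D_{W'}=0$, we get $D_W=0$.

Taking $f=\eta'(q_1)$ in (3) now gives $\eta*\eta'=\eta\otimes\eta'$. The associativity and unit constraints are those of representations, by (S). So the identification with $\mathsf F(S)$ is monoidal.

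**The other two actions.** Cyclic permutation of $x_1,x_2,x_3$ fixes $\delta$ and permutes the three actions. It therefore defines an action of $\mathbb Z/3$ on the algebra $A$, compatible with permuting the factors of $L$. In
$$A^1=V_{111}\otimes\operatorname{Ext}^1(P_{111},\delta),$$
the second factor is a line over $\mathbb Q$, so $\mathbb Z/3$ acts trivially on it. Hence the action on $A=B$ is the cyclic permutation of the three tensor factors. This permutes $q_1,q_2,q_3$, and so (3) for $i=1$ implies (3) for $i=2,3$. ∎

## 5. Formality

For a dg category $\mathsf D$, let $\operatorname{Perf}\mathsf D$ be its stable idempotent-complete envelope. This construction is symmetric monoidal, so it carries monoidal categories and their modules to monoidal categories and their modules. We regard a graded category as a dg category with zero differential.

**Proposition 5.** *There are a monoidal equivalence $\mathcal H\simeq\operatorname{Perf}\mathsf F(S)$ and an equivalence $\mathcal C\simeq\operatorname{Perf}\mathsf F(B)$ of modules over $\mathcal H^{\otimes3}$, with the action given by (3).*

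*Proof.* Call a complex $E$ of (ind-)mixed Hodge structures *pure* if $H^w(E)$ is pure of weight $w$ for all $w$. Pure complexes are closed under extensions and tensor products. The complexes $C(j)[2j]$ are pure.

If $E$ is pure, then $\mathrm{gr}_wE$ has cohomology only in degree $w$. So (H2) gives quasi-isomorphisms of underlying complexes
$$E\ \cong\ \bigoplus_w\mathrm{gr}_wE\ \longleftarrow\ \bigoplus_w\tau^{\le w}\mathrm{gr}_wE\ \longrightarrow\ \bigoplus_wH^w(E)[-w].\tag{4}$$
These are natural transformations of lax symmetric monoidal functors. Hence, on pure complexes, "underlying complex" and "cohomology with zero differential" are equivalent symmetric monoidal $\infty$-functors.

Let $\mathcal H_0\subset\mathcal H$ be the full subcategory on the powers $K_1^{*r}$, $r\ge0$. Let $\mathcal C_0\subset\mathcal C$ be the full subcategory on the objects
$$T_{\mathbf r}=(K_1^{*r_1}\boxtimes K_1^{*r_2}\boxtimes K_1^{*r_3})*\delta .$$
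By (S) they generate, so $\mathcal H=\operatorname{Perf}\mathcal H_0$ and $\mathcal C=\operatorname{Perf}\mathcal C_0$.

These objects and their convolutions are built from constant sheaves by pullback, tensor product and proper pushforward. By (H1), the same constructions exist for mixed Hodge modules, and they are linear over complexes of mixed Hodge structures. Thus the monoidal category $\mathcal H_0$ and the $\mathcal H_0^{\otimes3}$-module $\mathcal C_0$ lift to $\infty$-categories enriched in such complexes.

We claim that all their Hom complexes are pure. The functor $K_1*_i-$ is $p_*p'^*$, where $p,p'$ are the two projections of the correspondence "move $x_i$ to a neighbour". Both projections are $\mathbb P^1$-bundles, and the correspondence is symmetric. So the left adjoint of this functor is $K_1(1)[2]*_i-$. It follows that
$$\operatorname{RHom}(T_{\mathbf r},T_{\mathbf s})=\operatorname{RHom}(T_{\mathbf r+\mathbf s},\delta)(-|\mathbf s|)[-2|\mathbf s|].$$
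The triangle of Lemma 1 and the filtration of Lemma 2 come from truncation, so they hold for Hodge modules with the stated twists. By the first, $T_{\mathbf r+\mathbf s}$ is an iterated extension of objects $(K_{\mathbf n}*\delta)(-j)[-2j]$. By the second, the Hom complex is then an iterated extension of complexes $C(j)[2j]$. So it is pure. This also covers $\mathcal H_0$, which embeds fully faithfully in $\mathcal C_0$ by $K\mapsto K*_1\delta$.

Now change the enrichment along the two equivalent symmetric monoidal functors in (4). This gives an equivalence
$$(\mathcal H_0,\mathcal C_0)\simeq(H^*\mathcal H_0,H^*\mathcal C_0)$$
that respects the monoidal and module structures. Here $H^*$ replaces each Hom complex by its cohomology.

Finally, $K_1^{*r}=\mathrm{IC}_{V_1^{\otimes r}}[-r]$. So inside $H^*\mathcal C$, the subcategories $H^*\mathcal C_0$ and $\mathsf F(B)$ have the same closure under shifts, finite sums and summands. The same holds for $H^*\mathcal H_0$ and $\mathsf F(S)$ inside $H^*\mathcal H$. The inclusions into these closures respect convolution and induce equivalences on $\operatorname{Perf}$. Proposition 4 identifies the resulting product and action. ∎

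## 6. Proof of the theorem

It remains to identify $\operatorname{Perf}\mathsf F(B)$ and $\operatorname{Perf}\mathsf F(S)$ with the sheared categories of §1.1.

Let $h:\mathbb G_m\to L$ be $z\mapsto\operatorname{diag}(z,z^{-1})$ in each factor. The $h$-weights of $a,b_i,c,d_i$ are $3,1,-3,-1$. Their degrees in §1.1 are $4,2,-2,0$. So the sheared degree on $B$ is the polynomial degree plus the $h$-weight. Each $U\in\operatorname{Rep}L$, placed in cohomological degrees equal to its $h$-weights, is a representation of the sheared group.

The sheared category is generated by the resulting modules $U\otimes B$. Since $L$ is reductive, their Hom complexes are
$$(U^*\otimes W\otimes B)^L$$
with zero differential. An invariant has $h$-weight zero, so its sheared degree equals its polynomial degree. These generators therefore form the dg category $\mathsf F(B)$, and the sheared category is $\operatorname{Perf}\mathsf F(B)$. The same argument applies to $S$.

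We check that no Koszul signs enter the tensor products. All the sheared coordinate rings are evenly graded. The sheared categories are symmetric monoidal, so we may write tensor products in reverse order, with the Hecke factor last. The sign in
$$(f\otimes\eta)(w\otimes u)=(-1)^{\deg\eta\,\deg w}f(w)\otimes\eta(u)$$
is then $+1$, since $\eta$ has even degree. So on generators the monoidal product is the tensor product of matrices, and the action through $\mu^*$ is (3).

Proposition 5 now gives $\Psi$ and $\Phi$. ∎
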